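# A short proof that the foam and matrix factorization $\mathfrak{sl}_3$ link homologies agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay and Vaz proved that the universal rational $\mathfrak{sl}_3$ link homologies defined by foams and by matrix factorizations are naturally isomorphic as projective functors. We give a short proof based on a rigidity property: the map induced by an elementary foam is determined, up to a scalar, by its degree and the fact that it commutes with dots. We do not construct a functor from foams to factorizations, and we use no formula for the zip, saddle or Reidemeister maps.

## 1. Introduction

Let $R=\mathbb Q[a,b,c]$, with $a,b,c$ of degrees $2,4,6$. An oriented link diagram $D$ has two complexes of graded $R$-modules:

- the foam complex $C_F(D)$ of [Kh, MV1], with homology $U_{a,b,c}$;
- the Khovanov–Rozansky complex $C_K(D)$ of [KR, Kr], with homology $\mathrm{HKR}_{a,b,c}$.

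**Theorem.** *For every $D$ there is an isomorphism $\Phi_D\colon C_F(D)\to C_K(D)$ of complexes of graded $R$-modules that preserves resolutions and commutes with dots. It is unique up to $\mathbb Q^\times$. For every movie $\Sigma$ of a link cobordism from $D$ to $D'$, there is $\lambda\in\mathbb Q^\times$ and a homotopy*
$$C_K(\Sigma)\,\Phi_D\simeq\lambda\,\Phi_{D'}\,C_F(\Sigma).$$
*In particular, $U_{a,b,c}$ and $\mathrm{HKR}_{a,b,c}$ are naturally isomorphic as projective functors from links and link cobordisms to bigraded $R$-modules.*

**Previous work.** The last sentence is the main theorem of Mackaay and Vaz [MV2], which settled a conjecture of [KR]. They construct a functor from foams to factorizations. This takes auxiliary vertex variables, explicit isomorphisms between different pairings of vertices, a Yang–Baxter computation, an analysis of the sign of the saddle map, and a proof of independence from the slicing of a foam.

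Later comparisons of foam and factorization theories use the Kapustin–Li formula [MSV] or actions of categorified quantum groups [LQR, MY, QR, RW]; see also [MW]. These methods reach $\mathfrak{sl}_N$, at the cost of more machinery. For the statement above, the proof in [MV2] is the simplest one I know of.

**What is new.** The new ingredient is the rigidity statement, Proposition 4. Its proof is an induction whose only calculation is a commutator of $2\times2$ matrices. It produces the isomorphism, and it makes the coherence, sign and slicing arguments unnecessary. It also gives the uniqueness in the theorem. The method is specific to $\mathfrak{sl}_3$.

No result of [MV2] is used. Everything we quote is listed in Section 2, and none of it compares the two theories.

**Borrowed ideas.** The action of dots is from [Kh, §6]. Expanding the potential at a vertex in symmetric functions is from [MV2]. So is induction on a face away from a saddle, which is credited there to earlier work. The relation between quadratic potentials and Clifford modules is classical [BEH]. Specializing to distinct roots follows Gornik [Go]. Cancelling a braid against its inverse to show that a map is a scalar follows Bar-Natan [BN, §8].

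## 2. The two theories

Edge variables have degree 2, and $\{k\}$ raises degrees by $k$. "Scalar" and "multiple" always refer to $\mathbb Q$. Put
$$f(x)=x^3-ax^2-bx-c,\qquad A=R[x]/(f),$$
$$q(x,y)=\frac{f(x)-f(y)}{x-y}=x^2+xy+y^2-a(x+y)-b.$$
The polynomial $q$ is symmetric, and
$$q(x,y)-q(x',y)=(x-x')(x+x'+y-a).\tag{1}$$

### Webs

A *web* is an oriented trivalent graph in $S^2$ or in a disc, in which every vertex is a source or a sink. Circles are allowed and count as edges. In a disc, edges may end on the boundary. Webs $T,W$ in complementary discs with matching ends glue to a closed web $TW$.

Let $P_T=R[x_e: e\text{ an edge of }T]$. The variables $x_e$ are called *dots*, and *$T$-linear* means $P_T$-linear.

A *small face* is an interior face that is a disc bounded by a circle, a digon or a square. Removing it, in either of the two ways for a square, lowers the pair (number of vertices, number of circles) lexicographically. All inductions use this order.

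By Kuperberg's theorem [Ku], the webs in a disc with given boundary and no small face form a basis of the corresponding space of $\mathfrak{sl}_3$ invariants. We need the following cases.

**(W)** With no ends, the only web without a small face is empty. With two incoming and two outgoing ends there are exactly two. If the ends alternate, they are the two pairs of arcs related by a *saddle*. Otherwise they are two parallel arcs and the H-shaped web, related by a *zip* and an *unzip*.

A web is a cycle modulo 3. Hence its regions can be labelled by $\mathbb Z/3$ so that the label on the left of each edge is one more than the label on its right. The labelling is unique up to adding a constant. Colour each edge by the label on its left, written as $-1$, $0$ or $1$. We call this a *standard colouring*.

The three colours at a vertex are distinct, so they sum to zero. If the part of a web inside a disc is replaced by another with the same ends, a standard colouring of the outside extends to the new web. In particular, the four ends of a saddle have the same colour, as do the four legs of a square. The two arcs of a zip have different colours.

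### Foams

For a closed web $\Gamma$, the graded $P_\Gamma$-module $F(\Gamma)$ is spanned by dotted foams in the 3-ball with boundary $\Gamma$, modulo the kernel of the evaluation pairing with foams in the complementary ball. A half-space is a ball minus a boundary point, so for planar $\Gamma$ this is the module of [Kh, MV1].

We use two facts from [MV1, §2.1]. Neither is affected by the rescaling of the evaluation in [MV2].

**(F1)** The dots $x,y,z$ at a vertex satisfy $x+y+z=a$ and $xy+yz+zx=-b$. Equivalently,
$$x+y+z=a,\qquad q(x,y)=0.\tag{2}$$

**(F2)** Let $x,x'$ be the dots on two arcs. A saddle followed by its reverse is a nonzero multiple of $q(x,x')$ (neck cutting). A zip followed by the unzip is a nonzero multiple of $x-x'$ (disc removal).

### Factorizations

Let $p(x)=x^4-\frac{4a}3x^3-2bx^2-4cx$, so that $p'=4f$. Over a polynomial ring $P$, write $\{\alpha,\beta\}$ for the factorization
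$$P\xrightarrow{\ \alpha\ }P\{\tfrac12(\deg\beta-\deg\alpha)\}\xrightarrow{\ \beta\ }P.$$
The $\mathbb Z/2$-grading is not part of the bigrading of link homology, so we ignore shifts in it.

Tensor products of such factors obey three standard rules [KR, KR2].

- Each entry acts null-homotopically.
- *Row operations.* The product $\{\alpha_1,\beta_1\}\otimes\{\alpha_2,\beta_2\}$ is isomorphic to $\{\alpha_1-h\alpha_2,\beta_1\}\otimes\{\alpha_2,\beta_2+h\beta_1\}$ and to $\{\alpha_1+h\beta_2,\beta_1\}\otimes\{\alpha_2-h\beta_1,\beta_2\}$.
- *Excluding a variable.* Suppose one factor is $\{\alpha,z-h\}$, and neither $h$ nor the total potential involves $z$. Deleting this factor and setting $z=h$ is a homotopy equivalence over the remaining variables.

Choose a perfect matching $\mu$ of the vertices of $\Gamma$ by edges, and call these edges *thick*. Any colour of a standard colouring gives such a matching; circles are never thick.

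Consider a thick edge with thin edges $x_1,x_2$ at its source and $x_3,x_4$ at its sink. It is assigned a factorization
$$\bigl(\{\alpha_1,\beta_1\}\otimes\{\alpha_2,\beta_2\}\bigr)\{-1\},\qquad \beta_1=x_1+x_2-x_3-x_4,\quad \beta_2=x_1x_2-x_3x_4,\tag{3}$$
of $p(x_1)+p(x_2)-p(x_3)-p(x_4)$. Since $\beta_1,\beta_2$ are coprime, any two choices of $(\alpha_1,\alpha_2)$ differ by a row operation. We let the dot of the thick edge act as $a-x_3-x_4$.

An arc is assigned $\{(p(x)-p(x'))/(x-x'),\,x-x'\}$, and a circle is assigned $A\{-2\}$. For closed $\Gamma$, the tensor product of the pieces is a complex. Its homology is the graded $P_\Gamma$-module $K(\Gamma,\mu)$.

### Facts common to both theories

In each theory, webs in a disc with fixed ends are objects of a graded additive category. The morphisms are foams modulo relations, or homotopy classes of maps of factorizations linear over the boundary dots. We call them *local* morphisms. Gluing one to an outer web $T$ gives a $T$-linear map. Foams in disjoint discs commute.

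**(L1)** The empty web has module $R$, and adding a circle tensors the module with $A\{-2\}$. The local endomorphism ring of $k\le2$ arcs is $A^{\otimes k}$, acting by dots.

For the last statement, bend foams into foams bounding $k$ circles. For factorizations, exclude one variable per arc from the Hom complex, which leaves the Koszul complex of the $p'(x_i)$.

**(L2)** Locally, a digon is isomorphic to $\text{arc}\{-1\}\oplus\text{arc}\{1\}$, and a square is isomorphic to the sum of its two smoothings. For factorizations this is asserted when the digon has a thick side and the square has two opposite thick sides.

These are the Kuperberg decompositions; see [Kh], [MV1, §2], [KR, §6] and [Kr, §2]. Krasner normalizes $a$ to zero, and translating the variables by $a/3$ gives the general case.

**(L3)** Both link complexes are totalizations of the same cube of resolutions, with the same shifts. In $C_K$ the thick edges are those created at crossings. The edge maps are local and of degree 1. They are the zip and unzip in $C_F$, and maps $\chi_0,\chi_1$ in $C_K$. The composite $\chi_1\chi_0$ is a nonzero multiple of $x-x'$, where $x,x'$ are the dots on the two arcs.

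**(L4)** The map of a movie is the composite of the maps of its steps ([MV1, §2], [KR, §§9–10]).

- A planar isotopy gives an isomorphism preserving resolutions and dots.
- Births, deaths and saddles give local maps of degrees $-2,-2,2$. They are nonzero on unions of circles, where they are the Frobenius structure maps of $A$ up to nonzero scalars.
- A Reidemeister move gives a degree-preserving homotopy equivalence of local complexes, glued to the identity outside. Moves in disjoint discs commute up to sign.

## 3. The modules of webs

**Lemma 1.** *The relations (2) hold up to homotopy at both ends of a thick edge. Up to isomorphism, the graded $P_\Gamma$-module $K(\Gamma,\mu)$ does not depend on $\mu$.*

*Proof.* At a vertex $v$, let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in the three dots. Put $u_v=\sigma_1-a$ and $t_v=\sigma_2+b$. Newton's identities give
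$$\sum_{e\ni v}p(x_e)=p(\sigma_1)-2b^2+2t_v^2+4u_v(\sigma_3-\sigma_1\sigma_2)=p(a)-2b^2+2t_v^2+u_vw_v$$
for some polynomial $w_v$.

For a thick edge from $v$ to $v'$, treat its dot $z$ as an independent variable and form
$$\{w_v,u_v\}\otimes\{-w_{v'},u_{v'}\}\otimes\{2(t_v+t_{v'}),\,t_v-t_{v'}\}.\tag{4}$$
This has the same potential as (3). Exclude $z$ using the middle factor, so that $z=a-x_3-x_4$. The remaining right-hand entries become $\beta_1$ and $\beta_2+z\beta_1$. After row operations and the shift $\{-1\}$, we obtain (3). The entries $u_v$ and $t_v\pm t_{v'}$ act null-homotopically, and $u_{v'}=0$. This proves (2).

We may therefore compute $K(\Gamma,\mu)$, with all its dots, using (4) in place of (3). Circles contribute the same factor for every $\mu$, so assume there are none. Let $\Gamma$ have $2n$ vertices.

The first two factors of (4), taken over all thick edges, give $X=\bigotimes_v\{\pm w_v,u_v\}$, which does not depend on $\mu$. The third factors give $P_\Gamma\otimes_{\mathbb Q}S_\mu$, where $S_\mu$ is the exterior algebra on the thick edges, placed in degree 0. Its differential is $\sum_vt_v\gamma_v$, where for a thick edge $e$ from $v$ to $v'$,
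$$\gamma_v=2\theta_e+\theta_e^*,\qquad \gamma_{v'}=2\theta_e-\theta_e^*.$$
Here $\theta_e$ and $\theta_e^*$ are exterior multiplication and contraction.

The $\gamma_v$ anticommute. Their squares are $2$ at sources and $-2$ at sinks. These relations define a Clifford algebra of dimension $4^n$ that does not depend on $\mu$. It maps onto $\operatorname{End}(S_\mu)$, which also has dimension $4^n$. So it is a matrix algebra, and $S_\mu$ is its unique simple module.

Hence for any $\mu'$ there is an isomorphism $S_\mu\to S_{\mu'}$ commuting with every $\gamma_v$. Tensoring on the left with $X\{-n\}$ gives an isomorphism of the two complexes. ∎

From now on we write $K(\Gamma)$. We next work out how the dots on a small face act in the decompositions (L2). By (2), it is enough to describe one side $y$ of the face.

**Lemma 2.** *Let $M$ be $F$ or $K$, and let $y$ be a side of a small face of $\Gamma$. There are isomorphisms as follows, induced by local morphisms near the face.*

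1. *For a circle, with $\Gamma'$ the web after its removal, $M(\Gamma)\cong \bigl(M(\Gamma')[y]/f(y)\bigr)\{-2\}$.*
2. *For a digon with a leg $x$, likewise $M(\Gamma)\cong \bigl(M(\Gamma')[y]/q(x,y)\bigr)\{-1\}$.*
3. *For a square, let the legs be $x_1,\dots,x_4$ in cyclic order, with $y$ between legs 1 and 2. Let $\Gamma_1$ join legs 1–4 and 2–3, and let $\Gamma_2$ join legs 1–2 and 3–4. Then $M(\Gamma)\cong M(\Gamma_1)\oplus M(\Gamma_2)$, and*
$$y=\begin{pmatrix}a-x_1-x_2&s'\\ s&x_3\end{pmatrix},\qquad s's=-q(x_1,x_2),\tag{5}$$
*where $s,s'$ are local morphisms of degree 2.*

*Proof.* Part 1 is (L1). For the other parts with $M=K$, Lemma 1 lets us take the thick edges to be those of the same standard colour as $y$. Then (L2) applies. We work with local morphisms, and use that $A^{\otimes k}$ agrees with the polynomial ring over $R$ in degrees below 6.

*Digon.* Let $i$ be the inclusion of $\text{arc}\{-1\}$. By degree, the two components of $yi$ are an element $\ell\in\mathbb Qa+\mathbb Qx$ and a scalar $\nu$. If $\nu=0$, then (2) gives $q(x,\ell)=0$ in $A$. This is impossible, because $b$ occurs in $q(x,\ell)$ with coefficient $-1$. So $\nu\ne0$, and $(i,yi)$ is an isomorphism from $\text{arc}\{-1\}\oplus\text{arc}\{1\}$ to the digon. Together with $q(x,y)=0$, this proves part 2.

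*Square.* Since $q(x_1,y)=q(x_2,y)=0$, identity (1) gives
$$(x_1-x_2)(x_1+x_2+y-a)=0.$$
The $(1,1)$ entry of this equation has degree 4 in $A\otimes A$, so $y_{11}=a-x_1-x_2$.

Apply the same argument on $\Gamma_2$ to the side $a-x_2-y$ between legs 2 and 3. It gives $a-x_2-y_{22}=a-x_2-x_3$, so $y_{22}=x_3$.

Finally, the $(1,1)$ entry of $q(x_1,y)=0$ says $s's=-q(x_1,a-x_1-x_2)$. This equals $-q(x_1,x_2)$ by (1). ∎

By induction, every $F(\Gamma)$ is a free $R$-module.

## 4. Rigidity

We first need a way to see that maps are nonzero. Fix a standard colouring of $\Gamma$. Let $L(\Gamma)$ be the vector space obtained from $F(\Gamma)$ by specializing
$$a=c=0,\qquad b=1,\qquad x_e=\text{the colour of }e.$$
Then $f$ becomes $x^3-x$, whose roots are the three colours. For a colour $k$, the roots of $q(k,y)=y^2+ky+k^2-1$ are the other two colours.

**Lemma 3.** *The space $L(\Gamma)$ is a line. Saddles, zips and unzips induce isomorphisms of these lines, when the colouring is kept fixed outside the move. In particular, every composite of such foams is a nonzero map.*

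*Proof.* We have $L(\emptyset)=\mathbb Q$. Now use induction and Lemma 2. For a circle or a digon, $L(\Gamma)\cong L(\Gamma')$.

For a square whose legs have colour $k$, first specialize everything except the four sides. This gives the plane $L(\Gamma_1)\oplus L(\Gamma_2)$. By (5), $y$ acts on it with trace $-k$ and determinant $-2k^2+q(k,k)=k^2-1$. Its characteristic polynomial is thus $q(k,y)$, and the colour of $y$ is a simple root. Specializing $y$ therefore leaves a line. On this line the other sides act by their colours, by (2).

The three kinds of foam descend to the lines, because they commute with the outer dots, and these determine the dot on the middle edge of an H. The composites in (F2) specialize to nonzero multiples of $q(k,k)=3k^2-1\neq0$ and of a difference of distinct colours. So all the induced maps are nonzero. ∎

**Proposition 4 (Rigidity).** *Let $m\colon W\to W'$ be one of the following foams in a disc: the empty foam, a saddle, a zip, an unzip, a birth or a death. Let $T$ be any web in the complementary disc with matching ends. Then every homogeneous $T$-linear map*
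$$g\colon F(TW)\to F(TW')\qquad\text{with }\deg g\le\deg m$$
*is a multiple of $m$. In particular, $g=0$ if $\deg g<\deg m$.*

The empty foam induces the identity. In that case the statement says that degree-zero endomorphisms commuting with all dots are scalars.

*Proof.* We treat births and deaths last. For the other foams we use induction on $T$. The decompositions of Lemma 2 at a small face of $T$ commute with $m$, because they take place in a disjoint disc.

*Case 1: $T$ has a circle or digon face.* Let $T'$ be the web after its removal. For $\xi\in F(T'W)$, write $g(\xi)=\sum_j y^jg_j(\xi)$, with $0\le j\le2$ for a circle and $0\le j\le1$ for a digon. Each $g_j$ is $T'$-linear of degree $\deg g-2j$. By induction, $g_0=\lambda m$ and the other $g_j$ vanish. Since $g$ commutes with $y$, we get $g=\lambda m$.

*Case 2: $T$ has a square face.* Let $T_1,T_2$ be its smoothings, and write $g$ as a matrix with entries $g_{ij}\colon F(T_jW)\to F(T_iW')$. Each $g_{ii}$ is $T_i$-linear, so it is a multiple of $m$ by induction. After subtracting a multiple of $m$ from $g$, we may assume that $g_{22}=0$ and $g_{11}=\lambda m$. We must show that $g=0$.

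The entries $g_{12}$ and $g_{21}$ commute with the legs. We have $x_2=x_3$ on one smoothing and $x_1=x_2$ on the other, so $x_1,x_2,x_3$ act equally on these two entries. By (5), the off-diagonal entries of $gy=yg$ now read
$$(a-3x_1)\,g_{21}=\lambda\,s\,m,\qquad (a-3x_1)\,g_{12}=\lambda\,m\,s'.\tag{6}$$

Choose the standard colouring in which the legs have colour 0, and pass to the lines $L$. There $a-3x_1$ vanishes. The map $m$ is invertible by Lemma 3, and so is $s$, since $s's=-q(0,0)=1$. The first equation of (6) therefore gives $\lambda=0$.

The polynomial $a-3x_1$ divides $f(a/3)-f(x_1)$. Since $f(x_1)$ acts as zero, this difference acts as the nonzero element $f(a/3)$ of $R$. Our modules are free over $R$, so $a-3x_1$ acts injectively. Now (6) gives $g_{12}=g_{21}=0$.

*Case 3: $T$ has no small face.* If $m$ is the empty foam, then $T$ is empty and both modules are $R$, so the claim is clear. Otherwise, by (W), the webs $TW$ and $TW'$ are, in some order, the webs $Y,Z$ in one row of this table.

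| $Y$ | $Z$ | $\deg m$ |
|---|---|---|
| two circles | one circle | 2 |
| two circles | theta web | 1 |
| theta web with a digon inserted in an edge | theta web | 1 |

By parts 1 and 2 of Lemma 2, $F(Y)$ and $F(Z)$ are cyclic $P_T$-modules, generated in degrees $-4$ and $\deg m-4$ respectively. A $T$-linear map $F(Y)\to F(Z)$ of degree at most $\deg m$ must send the generator to a multiple of the generator. So these maps span a space of dimension at most one.

The same holds for maps $F(Z)\to F(Y)$, by transposition. Indeed, up to a shift, each of the two modules is a ring obtained from $R$ by successively adjoining roots of monic polynomials. The coefficient of the top basis monomial in a product is a perfect $R$-bilinear pairing. Dots are self-adjoint for this pairing, and the shifts give it degree zero.

Since $m\ne0$ by Lemma 3, this completes the induction.

*Births and deaths.* These have degree $-2$. Use the basis $1,y,y^2$ for the circle. The three components of $g$ are $T$-linear endomorphisms of $F(T)$. One has degree at most 0, and the other two have negative degree. By the case of the empty foam, the possible $g$ span a space of dimension at most one. It contains $m\ne0$. ∎

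**Corollary 5.** *For every closed web $\Gamma$ there is an isomorphism $\phi_\Gamma\colon F(\Gamma)\to K(\Gamma)$ of graded $P_\Gamma$-modules.*

*Proof.* Use induction. The empty web is clear, and parts 1 and 2 of Lemma 2 handle a circle or a digon.

For a square, identify $K(\Gamma_i)$ with $F(\Gamma_i)$ by induction. The two matrices (5) then differ only in their off-diagonal entries. By Proposition 4, these entries are multiples of the saddles. In both theories their product is $-q(x_1,x_2)$, which is nonzero on $L(\Gamma_1)$. Hence $s_K=\lambda s_F$ and $s'_K=\lambda^{-1}s'_F$ for some $\lambda\in\mathbb Q^\times$. The map $\operatorname{diag}(1,\lambda)$ commutes with $y$ and with the outer dots, and therefore with all dots. ∎

## 5. Proof of the theorem

Suppose two diagrams agree outside a disc $B$. Call a chain map between their complexes *confined to $B$* if it preserves the resolution of each crossing outside $B$ and commutes with the dots outside $B$. The maps that (L4) assigns to moves in $B$ are confined to $B$. The Reidemeister maps also have homotopy inverses confined to $B$.

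**Lemma 6.** *Let $m\colon C_F(D)\to C_F(D')$ be induced by a birth, death or saddle in a small disc $B$. Alternatively, let $m$ be the identity, with $D\cap B$ a possibly empty union of disjoint arcs. Then every chain map confined to $B$ with the same bidegree as $m$ is a multiple of $m$.*

*Proof.* On each resolution $\Gamma$ the map equals $\lambda_\Gamma m$, by Proposition 4. In the identity case, this uses that every edge of $\Gamma$ meets the outside of $B$.

If $d$ is the edge map of the cube from $\Gamma$ to $\Gamma'$, the chain map condition gives $(\lambda_\Gamma-\lambda_{\Gamma'})\,dm=0$. For the identity and the saddle, $dm\ne0$ by Lemma 3. For a birth or death, $dm$ is a nonzero edge map tensored with the unit or trace of $A$, so it is again nonzero. Hence all the $\lambda_\Gamma$ are equal. ∎

**Construction of $\Phi_D$.** Choose $\phi_\Gamma$ for each resolution of $D$. Under these isomorphisms, Proposition 4 shows that each edge map of $C_K(D)$ is a multiple of the corresponding edge map of $C_F(D)$. The multiplier is nonzero, because $\chi_1\chi_0$ is a nonzero multiple of $x-x'$, which is nonzero on $L$.

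The square faces of both cubes anticommute, and composites of edge maps are nonzero by Lemma 3. So the multipliers have the same product along the two routes around each face. Their product along a directed path from the initial resolution to $\Gamma$ therefore depends only on $\Gamma$. Multiply $\phi_\Gamma$ by this product. The resulting maps form an isomorphism of complexes $\Phi_D$.

Uniqueness follows from Lemma 6, with $B$ disjoint from $D$.

**Naturality.** Identify $C_K(D)$ with $C_F(D)$ by $\Phi_D$, for every $D$. This preserves confinement. Each step $r$ of a movie now gives two maps $r_F,r_K$ between the same complexes. Write $g\doteq h$ if $g$ is homotopic to a nonzero multiple of $h$. It suffices to prove $r_K\doteq r_F$ for each kind of step.

*Planar isotopies.* Apply Lemma 6 to the automorphism $r_F^{-1}r_K$.

*Births, deaths and saddles.* Lemma 6 gives $r_K=\lambda r_F$. By (L4), $r_K$ is nonzero on the oriented resolution, which is a union of circles. So $\lambda\neq0$.

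*Reidemeister I and II.* We prove a slightly more general statement:

> $(*)$ Let $r\colon D\to D'$ be a Reidemeister move inside a disc $B$. If $D\cap B$ can be turned into disjoint arcs by Reidemeister moves in $B$, then $r_K\doteq r_F$.

Let $D_0$ be the diagram with disjoint arcs in $B$, and let $\rho\colon C_F(D_0)\to C_F(D)$ be the equivalence given by those moves. Use bars for homotopy inverses confined to $B$. The endomorphism $\bar\rho\,\bar r_F\,r_K\,\rho$ of $C_F(D_0)$ is confined to $B$, so it is a scalar $\lambda$ by Lemma 6. Thus $r_K\simeq\lambda r_F$. If $\lambda=0$, the complexes are contractible and we may take $\lambda=1$ instead. This proves $(*)$, which covers moves I and II in both directions and with all orientations.

*Reidemeister III.* Ignoring orientations, the move $r$ replaces a three-strand braid $\beta$ by a braid $\beta'$. In an adjacent disc, insert $\beta^{-1}\beta$ by a sequence $\tau$ of three Reidemeister II moves. We already know that $\tau_K\doteq\tau_F$, whether $\tau$ is performed before or after $r$.

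Let $\tilde r\colon\beta\beta^{-1}\beta\to\beta'\beta^{-1}\beta$ be the move $r$ performed on the enlarged diagram. It takes place inside a disc containing just $\beta\beta^{-1}$, so $\tilde r_K\doteq\tilde r_F$ by $(*)$. Moves in disjoint discs commute up to sign, and therefore
$$\tau_K\,r_K\doteq\tilde r_K\,\tau_K\doteq\tilde r_F\,\tau_F\doteq\tau_F\,r_F\doteq\tau_K\,r_F.$$
Since $\tau_K$ is a homotopy equivalence, $r_K\doteq r_F$.

Every link cobordism is presented by a movie made of these steps. Composing the steps proves the theorem. ∎
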